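\documentclass[11pt,leqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks[1]
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introtheorem}{Theorem}
\newtheorem{externaltheorem}{Theorem}
\renewcommand{\theexternaltheorem}{\Roman{externaltheorem}}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\F}{\mathcal F}
\newcommand{\Hess}{\nabla^2}
\DeclareMathOperator{\Sc}{R}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\AVR}{AVR}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}

\begin{document}
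\title[Conjugate radius, convex boundaries and sharp bounds]{Integral of Scalar Curvature: Conjugate Radius, Convex Boundaries and Sharp Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(N^m,h)$, $m\ge4$, be a closed manifold with sectional curvature $K_h\ge1$. If one point has conjugate radius greater than $\pi/2$, in particular if $1\le K_h<4$, we prove that the total scalar curvature is at most that of the unit sphere, with rigidity. For compact manifolds with $K_h\ge1$ and convex boundary, we bound the Einstein--Hilbert action sharply by that of the boundary, in every dimension $m\ge3$ and with no further hypothesis. It follows that the hemisphere maximizes the action when $m\le6$. We also obtain
$\lim_{r\to\infty}r^{2-n}\int_{B_p(r)}\Sc_g\,dV_g\le8\pi\omega_{n-2}(1-\AVR(M^n,g))$
in every dimension for complete noncompact manifolds with $K_g\ge0$ and $\limsup d(p,\cdot)^2K_g<3$.
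\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

On a closed connected surface, the Gauss--Bonnet formula bounds the integral of the scalar curvature $\Sc_h$ by $8\pi$, its value on the round sphere. On a complete plane of nonnegative curvature, the work of Cohn--Vossen \cite{CV} and Hartman \cite{Hartman} gives
\begin{align*}
\int_{\R^2}\Sc_h\,dA_h=4\pi\bigl(1-\AVR(\R^2,h)\bigr).
\end{align*}
Here $\AVR(M^n,g)=\lim_{r\to\infty}\Vol B_p(r)/(\omega_nr^n)$, and $\omega_n$ is the volume of the Euclidean unit $n$-ball. We write $s_m=(m+1)\omega_{m+1}$ for the volume of the unit $m$-sphere.

Yau \cite[Problem~9]{Yau} asked for bounds of this kind in higher dimensions. Nonnegative Ricci curvature is not enough \cite{HaoZhu,XuCollapse}. Under a lower bound for the sectional curvature, Petrunin \cite{Petrunin} bounded the scalar-curvature integral over a unit ball by a dimensional constant. Jiang and Li \cite{JiangLi} made this bound proportional to the volume deficit. For a closed manifold with $K_h\ge1$, their estimate reads
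\begin{align}
\int_N\bigl(\Sc_h-m(m-1)\bigr)\,dV_h\le C(m)\bigl(s_m-\Vol_h(N)\bigr), \label{eq:JL}
\end{align}
where $C(m)$ is not explicit.

Two sharp inequalities are expected. Nan Li \cite[Conjecture~1.14]{Li} conjectured that every closed $(N^m,h)$ with $K_h\ge1$ satisfies
\begin{align}
\int_N\Sc_h\,dV_h\le m(m-1)s_m. \label{eq:closed-conjecture}
\end{align}
For complete noncompact $(M^n,g)$ with $K_g\ge0$, the corresponding inequality is
\begin{align}
L(M,g):=\lim_{r\to\infty}r^{2-n}\int_{B_p(r)}\Sc_g\,dV_g\le8\pi\omega_{n-2}\bigl(1-\AVR(M^n,g)\bigr). \label{eq:open-conjecture}
\end{align}

Xu \cite{Xu} and, independently, Ge, Li and Li \cite{GLL} proved \eqref{eq:closed-conjecture} when the curvature operator is at least the identity. In that case \eqref{eq:JL} holds with $C(m)=2(m-1)$. This settles the conjecture for $m=3$. Xu also showed that the limit in \eqref{eq:open-conjecture} exists. He proved \eqref{eq:open-conjecture} for $n\le6$, for manifolds with a pole, and for manifolds whose soul is not a point. An estimate of Hu \cite[Theorem~1.1]{Hu} gives \eqref{eq:open-conjecture} when $\AVR$ is sufficiently close to one.

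The curvature-operator hypothesis and the restriction $n\le6$ have the same cause. Both proofs use the full Chern--Gauss--Bonnet formula, and sectional curvature does not determine the signs of its terms of degree three or more in the curvature \cite{Geroch}. The arguments below use no such term. They do not prove \eqref{eq:closed-conjecture} or \eqref{eq:open-conjecture} in full. They prove each one in every dimension under one additional hypothesis, and they give an unconditional sharp inequality for manifolds with convex boundary.

All manifolds are smooth and connected unless stated otherwise. Put
\begin{align*}
\gamma=1+\sqrt{2/\pi}<2.
\end{align*}

\begin{introtheorem}\label{thm:closed}
Let $(N^m,h)$ be closed, with $m\ge3$ and $K_h\ge1$, and put $d_N=|\pi_1(N)|$. Suppose that the conjugate radius at some point is greater than $\pi/2$. Then
\begin{align}
\int_N\bigl(\Sc_h-m(m-1)\bigr)\,dV_h\le2\gamma(m-1)\Bigl(\frac{s_m}{d_N}-\Vol_h(N)\Bigr). \label{eq:deficit}
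\end{align}
For $m\ge4$ it follows that
\begin{align}
\int_N\Sc_h\,dV_h\le\frac{m(m-1)s_m}{d_N}, \label{eq:sharp}
\end{align}
with equality if and only if $K_h\equiv1$. In particular, these conclusions hold whenever $1\le K_h<4$.
\end{introtheorem}

The hypothesis concerns only the geodesics of length $\pi/2$ from a single point, and no upper curvature bound is required. Round spheres of radius close to one show that the coefficient in \eqref{eq:deficit} cannot be smaller than $2(m-1)$. So its dependence on the dimension is optimal.

\begin{remark}
The proof cuts $N$ along the distance sphere of radius $\pi/2$, as in Gromov's proof of the sphere theorem \cite{Eschenburg}. On the inner ball we keep only the first two of Chern's transgression forms, an idea introduced by Xu for manifolds with a pole. We give these forms a second parameter, the radius at which the Jacobi fields are evaluated after being continued in curvature one. This produces a differential inequality on a triangle whose diagonal carries the unweighted scalar curvature. Unlike in the pole case, a flux through the equator remains, and it has the unfavorable sign. The main point is that nonnegativity of the tangential curvature excess bounds this flux by $\sqrt{m-2}$ times the area deficit of the equator. The outer region is convex and is treated by the next theorem.
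\end{remark}

For a compact $m$-manifold, possibly with boundary, define
\begin{align}
\F(N,h)=\int_N\bigl(\Sc_h-(m-1)(m-2)\bigr)\,dV_h+2\int_{\partial N}H\,dA. \label{eq:F}
\end{align}
Here $H$ is the trace of the outward shape operator $S$, and the boundary is \emph{convex} if $S\ge0$. Thus $\F$ is the Einstein--Hilbert action with a volume term. The number $\F(\partial N)$ is defined by the same formula in dimension $m-1$. The unit sphere and hemisphere have $\F(\Sph^m)=2(m-1)s_m$ and $\F(\Sph^m_+)=(m-1)s_m$.

\begin{introtheorem}\label{thm:boundary}
Let $(N^m,h)$ be compact with nonempty convex boundary, $m\ge3$ and $K_h\ge1$. Then
\begin{align}
\frac{\F(N,h)}{\F(\Sph^m_+)}\le\frac{\F(\partial N)}{\F(\Sph^{m-1})}. \label{eq:boundary}
\end{align}
The hemisphere gives equality. If $K_h>1$, then the right side is the supremum of the left side over all metrics on $N$ that satisfy the hypotheses and induce the same boundary metric as $h$.
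\end{introtheorem}

\begin{remark}
The Gauss equation preserves lower curvature bounds on convex hypersurfaces. This fact is also basic in the induction of Jiang and Li \cite{JiangLi}, which they trace to Perelman and Petrunin. We apply it to convex graphs over $N$ in its spherical suspension. The graphs have a common boundary, and $\F$ increases as they rise. In the limit, the action concentrates on $\partial N$ with exactly the constant in \eqref{eq:boundary}. For convex hypersurfaces of a round sphere, this monotonicity is the classical monotonicity of a spherical quermassintegral. The argument needs no information about the cut locus of the boundary.
\end{remark}

Combining Theorem~\ref{thm:boundary} with Xu's noncompact estimate gives an absolute bound in low dimensions.

\begin{introtheorem}\label{thm:six}
Let $(N^m,h)$ be compact, with $3\le m\le6$ and $K_h\ge1$. If $\partial N$ is nonempty and convex, then $\F(N,h)\le(m-1)s_m$ and
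\begin{align}
\int_N\Sc_h\,dV_h+2\int_{\partial N}H\,dA\le\tfrac12m(m-1)s_m. \label{eq:hemisphere}
\end{align}
Equality in \eqref{eq:hemisphere} holds only for the unit hemisphere. If instead $N$ is closed and contains a closed embedded totally geodesic hypersurface, then \eqref{eq:JL} holds with $C(m)=2(m-1)$, and \eqref{eq:closed-conjecture} holds.
\end{introtheorem}

Finally, Theorem~\ref{thm:closed} applies to the cross sections at infinity of a noncompact manifold. No pole is needed, and the only additional condition is asymptotic.

\begin{introtheorem}\label{thm:open}
Let $(M^n,g)$ be complete and noncompact, with $n\ge4$ and $K_g\ge0$. Suppose that
\begin{align}
\limsup_{x\to\infty}\ d_g(p,x)^2\max_{\Pi\subset T_xM}K_g(\Pi)<3. \label{eq:decay}
\end{align}
Then $L(M,g)\le4\pi\gamma\,\omega_{n-2}(1-\AVR(M^n,g))$. In particular \eqref{eq:open-conjecture} holds, with equality only for $\R^n$.
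\end{introtheorem}

\section{Curvature conventions and cited results}

We use $\Rm(X,Y)=\nabla_X\nabla_Y-\nabla_Y\nabla_X-\nabla_{[X,Y]}$ and $\Rm_{ijkl}=\langle\Rm(e_i,e_j)e_l,e_k\rangle$. The shape operator for a unit normal $\nu$ is $S(X)=\nabla_X\nu$, and $\sigma_2(S)$ is the second elementary symmetric function of its eigenvalues.

\begin{notation}
For a symmetric two-tensor $Q$ and a metric $h$ in dimension $m$, put
\begin{gather*}
\mathcal G(Q)_{ijkl}=Q_{ik}Q_{jl}-Q_{il}Q_{jk},\qquad A_h=\Rm_h-\mathcal G(h),\\
E_h=\tfrac12\Sc_hh-\Ric_h-\tbinom{m-1}2h.
\end{gather*}
For integers $j\ge0$, put $I_j=\int_0^{\pi/2}\sin^jt\,dt$.
\end{notation}

The contracted Bianchi identity gives $\diver E_h=0$. For a unit vector $e$, the number $E_h(e,e)$ is the sum of $K_h-1$ over the coordinate planes of an orthonormal basis of $e^\perp$. Hence
\begin{align}
K_h\ge1\quad\Longrightarrow\quad E_h\ge0. \label{eq:E-positive}
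\end{align}
We will use \eqref{eq:F} in the form
\begin{align}
\F(N,h)=\int_N\bigl(\Sc_h-m(m-1)\bigr)\,dV_h+2(m-1)\Vol_h(N)+2\int_{\partial N}H\,dA. \label{eq:F-excess}
\end{align}
The numbers $I_j$ decrease and satisfy
\begin{align}
jI_j=(j-1)I_{j-2},\qquad s_{j+1}=2I_js_j,\qquad I_jI_{j+1}=\frac{\pi}{2(j+1)}. \label{eq:Wallis}
\end{align}
In particular $\F(\Sph^m_+)=I_{m-3}\F(\Sph^{m-1})$, so that \eqref{eq:boundary} is equivalent to
\begin{align}
\F(N,h)\le I_{m-3}\,\F(\partial N). \label{eq:boundary-I}
\end{align}

The results quoted from the literature carry Roman numerals.

\begin{externaltheorem}\label{ext:Milnor}
Let $A$ be an algebraic curvature tensor with nonnegative sectional curvature on a four-dimensional Euclidean space. In an orthonormal coframe $\theta^0,\dots,\theta^3$, put $\Omega_{ab}=\sum_{c<e}A_{abce}\theta^c\wedge\theta^e$, and define $P_2(A)$ by
\begin{align*}
\Omega_{01}\wedge\Omega_{23}+\Omega_{02}\wedge\Omega_{31}+\Omega_{03}\wedge\Omega_{12}=3P_2(A)\,\theta^0\wedge\theta^1\wedge\theta^2\wedge\theta^3.
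\end{align*}
Then $P_2(A)\ge0$.
\end{externaltheorem}
\noindent\emph{Source.} This is Milnor's result; see \cite{Chern55,BG}.

\begin{externaltheorem}\label{ext:Eschenburg}
Let $N^m$ be complete, with $m\ge3$ and $K\ge0$. Let $y:Y\to N$ be an immersion of a closed connected $(m-1)$-manifold with definite second fundamental form. Then $Y$ can be identified with the boundary of a closed $m$-disk $D$ so that $y$ extends to an immersion $D\to N$, and the mean curvature vector of $y$ points into $D$.
\end{externaltheorem}
\noindent\emph{Source.} This theorem of Gromov and Eschenburg is \cite[Theorem~A]{Eschenburg}.

\begin{externaltheorem}\label{ext:GW}
Let $w$ and $a$ be continuous functions on an open subset $\mathcal O$ of a Riemannian manifold, with $\Hess w\le ah$ in the support sense. Let $C\subset\mathcal O$ be compact. There are smooth functions $w_j$ near $C$ such that $w_j\to w$ and $\Hess w_j\le(a+o(1))h$ uniformly on $C$. The convergence is in $C^2$ on each compact subset of $C$ near which $w$ is smooth.
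\end{externaltheorem}
\noindent\emph{Source.} These are the Riemannian convolutions of Greene and Wu \cite{GW73,GW79}. Their statement for convex functions applies locally to $-w$ after a smooth function is added.

\begin{externaltheorem}\label{ext:Xu}
Let $(M^n,g)$ be complete and noncompact, with $n\ge3$ and $K_g\ge0$. Then $L(M,g)$ exists and is finite. If $n\le6$, then
\begin{align*}
L(M,g)\le2s_{n-1}\bigl(\chi(M)-\AVR(M^n,g)\bigr).
\end{align*}
\end{externaltheorem}
\noindent\emph{Source.} See \cite[Theorems~2 and~4]{Xu}, and note that $2s_{n-1}=4\pi\omega_{n-2}$. Theorems~\ref{thm:closed} and~\ref{thm:boundary} do not depend on this result.

\begin{externaltheorem}\label{ext:cone}
Let $(M^n,g)$, $n\ge3$, be complete with $K_g\ge0$ and $\AVR(M^n,g)>0$, and suppose that $d_g(p,\cdot)^2K_g$ is bounded. For some $r_i\to\infty$, the spaces $(M,r_i^{-2}g,p)$ converge to a metric cone whose cross section is compact, connected and of volume $s_{n-1}\AVR(M^n,g)$. Away from its vertex, the cone is a smooth manifold with a $C^{1,\beta}$ metric, $0<\beta<1$, and the convergence there is locally $C^1$.
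\end{externaltheorem}
\noindent\emph{Source.} This combines the existence of the asymptotic cone with Cheeger--Gromov compactness on annuli; see \cite{Kasue} and \cite[Chapter~11]{Petersen}.

\begin{lemma}\label{lem:variation}
Let $h_\tau$ be a smooth family of metrics on a compact manifold $N$, all inducing the same metric on $\partial N$. Then
\begin{align*}
\frac d{d\tau}\F(N,h_\tau)=\int_N\langle E_{h_\tau},\partial_\tau h_\tau\rangle\,dV_{h_\tau}.
\end{align*}
\end{lemma}

\begin{proof}
Put $k=\partial_\tau h_\tau$, so that $k$ vanishes on $T\partial N\times T\partial N$. The standard variation formulas (see \cite{Araujo}) become
\begin{gather*}
\partial_\tau\Sc=-\langle k,\Ric\rangle+\diver(\diver k-d\tr k),\qquad \partial_\tau dV=\tfrac12\tr k\,dV,\\
2\partial_\tau H=-(\diver k-d\tr k)(\nu)-\diver_{\partial N}\bigl(k(\nu,\cdot)^T\bigr),\qquad\partial_\tau dA=0.
\end{gather*}
The boundary terms cancel by the divergence theorem.
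\end{proof}

\section{Convex graphs in the spherical suspension}\label{sec:graphs}

In this section $(N^m,h)$ is compact with nonempty convex boundary, and $m\ge3$. Until the proof of Theorem~\ref{thm:boundary} we assume the strict inequality $K_h>1$.

\begin{lemma}\label{lem:concave}
There is $u\in C^\infty(N)$ such that $u=0$ and $du\ne0$ on $\partial N$, $u>0$ in the interior, and
\begin{align*}
Q:=-(\Hess u+uh)\ge0.
\end{align*}
\end{lemma}

\begin{proof}
Choose $\lambda>1$ with $K_h>\lambda^2$, and let $t=d_h(\partial N,\cdot)$. Convexity and focal-point comparison give $\lambda t<\pi/2$. Along a shortest segment from the boundary, apply the second variation formula to the fields $\frac{\cos\lambda s}{\cos\lambda t}X(s)$, $0\le s\le t$, with $X$ parallel and normal to the segment. This gives an upper support function for $t$ whose Hessian is at most $-\lambda\tan(\lambda t)(h-dt^2)$. Therefore $w=\sin\lambda t$ satisfies
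\begin{align*}
\Hess w\le-\lambda^2wh
\end{align*}
in the support sense in the interior.

Choose $\varepsilon>0$ so that $t$ is smooth on the collar $\{t<3\varepsilon\}$. Let $0\le\zeta\le1$ be smooth, with $\zeta=0$ on $\{t\le\varepsilon\}$ and $\zeta=1$ on $\{t\ge2\varepsilon\}$. Apply Theorem~\ref{ext:GW} on $C=\{t\ge\varepsilon\}$ and set $u=(1-\zeta)w+\zeta w_j$. Since $w_j\to w$ in $C^2$ on $\{\varepsilon\le t\le2\varepsilon\}$,
\begin{align*}
\Hess u+uh\le\bigl(-(\lambda^2-1)\sin\lambda\varepsilon+o(1)\bigr)h\quad\text{on }C.
\end{align*}
Outside $C$ we have $u=w$. Any sufficiently large $j$ gives the required function.
\end{proof}

\begin{notation}
Fix such a function $u$ and put $e=u^2+|du|_h^2$. Then $e$ has a positive minimum on $N$. For $\tau\ge0$ define
\begin{align}
\vartheta_\tau=\arctan(\tau u),\qquad h_\tau=\cos^2\vartheta_\tau\,h+d\vartheta_\tau^2=\frac{h}{1+\tau^2u^2}+\frac{\tau^2du^2}{(1+\tau^2u^2)^2}. \label{eq:h-tau}
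\end{align}
\end{notation}

\begin{lemma}\label{lem:monotone}
Each $h_\tau$ has $K_{h_\tau}\ge1$ and induces the same boundary metric as $h_0=h$. Its curvature and its boundary shape operator are given by
\begin{align}
A_{h_\tau}=\cos^2\vartheta_\tau\Bigl(A_h+\frac{\tau^2}{1+\tau^2e}\,\mathcal G(Q)\Bigr),\qquad S_\tau=\frac{S}{\sqrt{1+\tau^2e}}. \label{eq:graph-curvature}
\end{align}
Moreover, $\tau\mapsto\F(N,h_\tau)$ is nondecreasing.
\end{lemma}

\begin{proof}
Give $(-\pi/2,\pi/2)\times N$ the metric $\bar h=d\vartheta^2+\cos^2\vartheta\,h$, and pull back tensors on $N$ by the projection. The warped-product formulas give
\begin{gather*}
A_{\bar h}=\cos^2\vartheta\,A_h,\qquad \overline\nabla{}^2\sin\vartheta+\sin\vartheta\,\bar h=0,\\
\overline\nabla{}^2(u\cos\vartheta)+u\cos\vartheta\,\bar h=-\cos\vartheta\,Q.
\end{gather*}
The metric $h_\tau$ is induced on the graph $\{\vartheta=\vartheta_\tau\}$. This graph is the zero set of $\Psi_\tau=\sin\vartheta-\tau u\cos\vartheta$, and along it
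\begin{align*}
|\overline\nabla\Psi_\tau|^2=1+\tau^2e,\qquad\overline\nabla{}^2\Psi_\tau=\tau\cos\vartheta_\tau\,Q.
\end{align*}
With respect to the normal $\overline\nabla\Psi_\tau/|\overline\nabla\Psi_\tau|$, its second fundamental form and normal speed are therefore
\begin{align*}
B_\tau=\frac{\tau\cos\vartheta_\tau}{\sqrt{1+\tau^2e}}\,Q\ge0,\qquad\phi_\tau=\frac{u\cos\vartheta_\tau}{\sqrt{1+\tau^2e}}\ge0.
\end{align*}
The Gauss equation gives the first formula in \eqref{eq:graph-curvature}. Since $Q\ge0$, it also gives $K_{h_\tau}\ge1$.

By \eqref{eq:h-tau}, $h_\tau=h+\tau^2du^2+O(u^2)$ near the boundary, so the boundary metric is unchanged. Along $\partial N$,
\begin{align*}
\Hess_{h_\tau}u=\frac{\Hess_hu}{1+\tau^2e},\qquad|du|_{h_\tau}=\frac{|du|_h}{\sqrt{1+\tau^2e}}.
\end{align*}
The boundary shape operator is the tangential part of $-\Hess u/|du|$. This proves the second formula in \eqref{eq:graph-curvature}.

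Let $X_\tau$ be the tangential part of the variation field $(\partial_\tau\vartheta_\tau)\partial_\vartheta$. It vanishes on $\partial N$, and
\begin{align*}
\partial_\tau h_\tau=2\phi_\tau B_\tau+\mathcal L_{X_\tau}h_\tau.
\end{align*}
As $\diver E_{h_\tau}=0$, the Lie derivative contributes nothing in Lemma~\ref{lem:variation}. By \eqref{eq:E-positive},
\[
\frac d{d\tau}\F(N,h_\tau)=2\int_N\phi_\tau\langle E_{h_\tau},B_\tau\rangle\,dV_{h_\tau}\ge0.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:limit}
$\displaystyle\lim_{\tau\to\infty}\F(N,h_\tau)=I_{m-3}\,\F(\partial N)$.
\end{lemma}

\begin{proof}
Equation \eqref{eq:h-tau} gives
\begin{gather*}
h_\tau^{-1}=\cos^{-2}\vartheta_\tau\,P_\tau,\qquad P_\tau=h^{-1}-\frac{\tau^2}{1+\tau^2e}\nabla u\otimes\nabla u,\\
dV_{h_\tau}=\cos^{m+1}\vartheta_\tau\sqrt{1+\tau^2e}\;dV_h.
\end{gather*}
By \eqref{eq:graph-curvature}, $\Sc_{h_\tau}-m(m-1)=\cos^{-2}\vartheta_\tau\,\psi_\tau$, where
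\begin{align*}
\psi_\tau=P_\tau^{ik}P_\tau^{jl}\Bigl(A_h+\frac{\tau^2}{1+\tau^2e}\,\mathcal G(Q)\Bigr)_{ijkl}.
\end{align*}
Since $\min e>0$, the functions $\psi_\tau$ converge uniformly to a continuous function $\psi$. On $\partial N$, the limit of $P_\tau$ is the tangential projection, and the tangential part of $Q/\sqrt e$ is $S$. The Gauss equation gives
\begin{align}
\psi|_{\partial N}=\Sc_{\partial N}-(m-1)(m-2). \label{eq:psi-boundary}
\end{align}

For $f\in C(N)$ and every integer $j\ge2$, we claim that
\begin{align}
\lim_{\tau\to\infty}\int_Nf\cos^j\vartheta_\tau\sqrt{1+\tau^2e}\;dV_h=I_{j-2}\int_{\partial N}f\,dA. \label{eq:concentration}
\end{align}
Choose $\varepsilon>0$ with $du\ne0$ on $\{u\le\varepsilon\}$. On $\{u\ge\varepsilon\}$ the integrand is $O(\tau^{1-j})$. By the coarea formula and the substitution $t=\tau u$, the remaining integral is
\begin{align*}
\int_0^{\tau\varepsilon}(1+t^2)^{-j/2}\int_{\{u=t/\tau\}}f\,\frac{\sqrt{\tau^{-2}+e}}{|du|}\,dA\,dt.
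\end{align*}
The inner integral is uniformly bounded for $\tau\ge1$ and tends to $\int_{\partial N}f\,dA$ for each $t$. Also $\int_0^\infty(1+t^2)^{-j/2}dt=I_{j-2}$. Dominated convergence proves \eqref{eq:concentration}.

Apply \eqref{eq:concentration} with $j=m-1$ to the first term of \eqref{eq:F-excess} and with $j=m+1$ to the second. The third term tends to zero by \eqref{eq:graph-curvature}. Using \eqref{eq:psi-boundary},
\begin{align*}
\lim_{\tau\to\infty}\F(N,h_\tau)={}&I_{m-3}\int_{\partial N}\bigl(\Sc_{\partial N}-(m-1)(m-2)\bigr)\,dA\\
&+2(m-1)I_{m-1}\Area(\partial N).
\end{align*}
By \eqref{eq:Wallis}, $(m-1)I_{m-1}=(m-2)I_{m-3}$. The conclusion follows from \eqref{eq:F-excess} in dimension $m-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:boundary}]
If $K_h>1$, Lemmas~\ref{lem:monotone} and~\ref{lem:limit} give \eqref{eq:boundary-I}. The metrics $h_\tau$ satisfy the hypotheses and have the same boundary metric, so Lemma~\ref{lem:limit} also identifies the supremum. If only $K_h\ge1$, apply \eqref{eq:boundary-I} to $ch$ with $0<c<1$ and let $c\uparrow1$.
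\end{proof}

\section{The first two Chern forms on distance spheres}\label{sec:Chern}

In this section and the next, $(N^m,h)$ is closed, $m\ge3$, $K_h\ge1$, and the injectivity radius at $p$ is greater than $\pi/2$. Put
\begin{align*}
\ell=m-1,\qquad\rho=d_h(p,\cdot),\qquad\Sigma_r=\{\rho=r\}\quad(0<r\le\pi/2).
\end{align*}

\begin{notation}
At a point of $\Sigma_r$ let $e_0=\nabla\rho$. Choose an orthonormal eigenbasis $e_1,\dots,e_\ell$ of the shape operator $S$, with eigenvalues $\kappa_i$. For distinct indices $b,c\in\{0,\dots,\ell\}$ put $a_{bc}=K_h(e_b\wedge e_c)-1\ge0$. For a real parameter $\alpha$, set
\begin{align*}
\mu_i=\cos(\alpha-r)+\kappa_i\sin(\alpha-r),
\end{align*}
and define
\begin{gather*}
U(r,\alpha)=\int_{\Sigma_r}\prod_k\mu_k\,dA,\qquad
W(r,\alpha)=\int_{\Sigma_r}\sum_ia_{0i}\prod_{k\ne i}\mu_k\,dA,\\
T(r,\alpha)=\int_{\Sigma_r}\sum_{i<j}a_{ij}\prod_{k\ne i,j}\mu_k\,dA.
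\end{gather*}
The indices $i,j,k$ range over $1,\dots,\ell$, and empty products equal one. A dot denotes $\partial/\partial\alpha$.
\end{notation}

The integrands are tensor contractions of $A_h$ and $S$. They are therefore smooth and independent of the eigenbasis. We will use
\begin{align}
\ddot\mu_i=-\mu_i,\qquad\kappa_i=\sin(\alpha-r)\,\mu_i+\cos(\alpha-r)\,\dot\mu_i. \label{eq:mu-identities}
\end{align}

\begin{lemma}\label{lem:signs}
If $0<r\le\alpha\le\pi/2$, then $\mu_i>0$. If $\alpha=\pi/2$, then also $\dot\mu_i\le0$. As $r\downarrow0$,
\begin{align}
U\longrightarrow s_\ell\sin^\ell\alpha,\qquad W\longrightarrow0,\qquad T\longrightarrow0, \label{eq:initial}
\end{align}
uniformly in $\alpha$ and together with all $\alpha$-derivatives.
\end{lemma}

\begin{proof}
Let $X$ be a parallel unit normal field along a radial geodesic, and put $b=\langle SX,X\rangle$. The Riccati equation gives $b'\le-1-b^2$. Thus $r+\arctan b(r)$ is nonincreasing on $(0,\pi/2]$, and its initial limit is $\pi/2$. For $r<\alpha\le\pi/2$,
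\begin{align*}
\alpha-\frac\pi2<\alpha+\arctan b(\alpha)\le r+\arctan b(r)\le\frac\pi2.
\end{align*}
Hence $-\cot(\alpha-r)<\kappa_i\le\cot r$. The lower bound says that $\mu_i>0$, and $\mu_i=1$ when $r=\alpha$. At $\alpha=\pi/2$ we have $\dot\mu_i=\kappa_i\sin r-\cos r$, which is nonpositive by the upper bound.

Near $p$ we have $S=r^{-1}\Id+O(r)$, and $r^{-\ell}dA$ tends to the area measure of the unit sphere. So $r\mu_i\to\sin\alpha$ with all $\alpha$-derivatives. This gives \eqref{eq:initial}.
\end{proof}

\begin{lemma}\label{lem:evolution}
For all $\alpha$,
\begin{align}
\partial_rU=-\sin(\alpha-r)\,W. \label{eq:U}
\end{align}
For $0<r\le\alpha\le\pi/2$,
\begin{align}
\partial_rT\le(\ell-1)\sin(\alpha-r)\,W+\cos(\alpha-r)\,\dot W. \label{eq:T}
\end{align}
\end{lemma}

\begin{proof}
Take a smooth local oriented orthonormal frame with $e_0=\nabla\rho$, and let $\theta^0=d\rho,\theta^1,\dots,\theta^\ell$ be its coframe. Write $\nabla e_c=\sum_b\omega_{bc}e_b$ and $\eta^i=\omega_{i0}$. The curvature forms of $A_h$ are
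\begin{align*}
\Omega_{bc}=d\omega_{bc}+\sum_{f=0}^\ell\omega_{bf}\wedge\omega_{fc}-\theta^b\wedge\theta^c.
\end{align*}
Let $D$ be the exterior covariant derivative for the connection $(\omega_{ij})$ on $e_0^\perp$. The tensor $A_h$ satisfies the second Bianchi identity, since $\mathcal G(h)$ is parallel. Together with the structure equations, this gives
\begin{gather*}
D\theta^i=d\rho\wedge\eta^i,\qquad D\eta^i=\Omega_{i0}-d\rho\wedge\theta^i,\\
D\Omega_{ij}=\Omega_{j0}\wedge\eta^i-\Omega_{i0}\wedge\eta^j.
\end{gather*}
Fix $\alpha$ and put $\xi^i=\cos(\alpha-\rho)\,\theta^i+\sin(\alpha-\rho)\,\eta^i$. In $D\xi^i$ the multiples of $d\rho\wedge\theta^i$ and $d\rho\wedge\eta^i$ cancel, leaving
\begin{align*}
D\xi^i=\sin(\alpha-\rho)\,\Omega_{i0}.
\end{align*}

In the following formulas the sums run over the permutations $(i_1,\dots,i_\ell)$ of $(1,\dots,\ell)$, and $\epsilon$ is the sign of the permutation. Following Chern \cite{Chern45}, define
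\begin{align*}
\Phi_0&=\frac1{\ell!}\sum\epsilon\,\xi^{i_1}\wedge\dots\wedge\xi^{i_\ell},\\
\Phi_1&=\frac1{2(\ell-2)!}\sum\epsilon\,\Omega_{i_1i_2}\wedge\xi^{i_3}\wedge\dots\wedge\xi^{i_\ell}.
\end{align*}
These forms do not depend on the oriented frame, so their exterior derivatives can be computed with $D$:
\begin{align*}
d\Phi_0={}&\frac{\sin(\alpha-\rho)}{(\ell-1)!}\sum\epsilon\,\Omega_{i_10}\wedge\xi^{i_2}\wedge\dots\wedge\xi^{i_\ell},\\
d\Phi_1={}&-\frac1{(\ell-2)!}\sum\epsilon\,\Omega_{i_10}\wedge\eta^{i_2}\wedge\xi^{i_3}\wedge\dots\wedge\xi^{i_\ell}\\
&+\frac{\sin(\alpha-\rho)}{2(\ell-3)!}\sum\epsilon\,\Omega_{i_1i_2}\wedge\Omega_{i_30}\wedge\xi^{i_4}\wedge\dots\wedge\xi^{i_\ell}.
\end{align*}
The last line is absent when $\ell=2$.

Evaluate these forms at a point where the frame diagonalizes $S$. There $\eta^i=\kappa_i\theta^i$ and $\xi^i=\mu_i\theta^i$, because $\nabla_{e_0}e_0=0$. It follows that
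\begin{align*}
\int_{\Sigma_r}\Phi_0=U(r,\alpha),\qquad\int_{\Sigma_r}\Phi_1=T(r,\alpha).
\end{align*}
The coefficient of $d\rho\wedge\theta^i$ in $\Omega_{i0}$ is $-a_{0i}$. In the last line of $d\Phi_1$, a triple $i<j<k$ contributes the four-form
\begin{align*}
\Omega_{ij}\wedge\Omega_{k0}+\Omega_{jk}\wedge\Omega_{i0}+\Omega_{ki}\wedge\Omega_{j0}.
\end{align*}
Only its restriction to $V_{ijk}=\operatorname{span}(e_0,e_i,e_j,e_k)$ survives the wedge product. That restriction equals $-3P_2(A_h|_{V_{ijk}})\,\theta^0\wedge\theta^i\wedge\theta^j\wedge\theta^k$. Stokes' theorem between two distance spheres now gives \eqref{eq:U} and
\begin{align*}
\partial_rT={}&\int_{\Sigma_r}\sum_{i\ne j}a_{0i}\kappa_j\prod_{k\ne i,j}\mu_k\,dA\\
&-3\sin(\alpha-r)\int_{\Sigma_r}\sum_{i<j<k}P_2(A_h|_{V_{ijk}})\prod_{l\ne i,j,k}\mu_l\,dA.
\end{align*}
For $0<r\le\alpha\le\pi/2$, the second line is nonpositive by Theorem~\ref{ext:Milnor} and Lemma~\ref{lem:signs}. Substituting \eqref{eq:mu-identities} for $\kappa_j$ turns the first line into the right side of \eqref{eq:T}.
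\end{proof}

\section{The integral over a hemisphere}\label{sec:hemisphere}

\begin{notation}
Put $N_+=\{\rho\le\pi/2\}$, $\Sigma=\Sigma_{\pi/2}$ and $\delta=s_\ell-\Area(\Sigma)$. For $0<r\le\pi/2$ define
\begin{align*}
w(r)=W(r,\tfrac\pi2),\qquad z(r)=-\dot W(r,\tfrac\pi2),\qquad q(r)=\dot U(r,\tfrac\pi2).
\end{align*}
\end{notation}

Lemma~\ref{lem:signs} shows that $w\ge0$, $z\ge0$ and $q\le0$. By \eqref{eq:initial}, all three functions tend to zero as $r\downarrow0$. When $r=\alpha$ we have $\mu_i=1$ and $\dot\mu_i=\kappa_i$. Hence \eqref{eq:U} and its $\alpha$-derivative give
\begin{align}
\int_0^{\pi/2}w\cos r\,dr=\delta,\qquad q'=z\cos r-w\sin r,\qquad q(\tfrac\pi2)=\int_\Sigma H\,dA, \label{eq:edge}
\end{align}
where $H$ is computed with the normal $\nabla\rho$.

\begin{lemma}\label{lem:triangle}
$\displaystyle\F(N_+)\le\ell s_m+2\int_0^{\pi/2}z\cos r\,dr$.
\end{lemma}

\begin{proof}
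Add $\ell$ times \eqref{eq:U} to \eqref{eq:T}. The result is
\begin{align*}
\partial_r(T+\ell U)\le\partial_\alpha\bigl(\cos(\alpha-r)\,W\bigr)\qquad(0<r\le\alpha\le\pi/2).
\end{align*}
Integrate over this triangle, first in $r$ on the left and first in $\alpha$ on the right. By \eqref{eq:initial},
\begin{align*}
\int_0^{\pi/2}(T+\ell U)(\alpha,\alpha)\,d\alpha-\ell s_\ell I_\ell\le\int_0^{\pi/2}\bigl(w(r)\sin r-W(r,r)\bigr)\,dr.
\end{align*}
On the diagonal,
\begin{align*}
U(r,r)=\Area(\Sigma_r),\qquad(T+W)(r,r)=\frac12\int_{\Sigma_r}\bigl(\Sc_h-m(m-1)\bigr)\,dA.
\end{align*}
Since $2s_\ell I_\ell=s_m$, equation \eqref{eq:F-excess} yields
\begin{align*}
\F(N_+)\le\ell s_m+2\int_0^{\pi/2}w\sin r\,dr+2\int_\Sigma H\,dA.
\end{align*}
By \eqref{eq:edge}, the last two terms add up to $2\int_0^{\pi/2}z\cos r\,dr$.
\end{proof}

The remaining integral is controlled by two different signs. Near $p$ we use $q\le0$, and near the equator we use $T\ge0$.

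\begin{lemma}\label{lem:flux}
$\displaystyle\int_0^{\pi/2}z\cos r\,dr\le\sqrt{\ell-1}\,\delta$.
\end{lemma}

\begin{proof}
At $\alpha=\pi/2$, inequality \eqref{eq:T} reads
\begin{align}
\partial_rT(r,\tfrac\pi2)\le(\ell-1)w\cos r-z\sin r. \label{eq:T-edge}
\end{align}
The function $T$ starts at zero and is nonnegative. Integrating and using \eqref{eq:edge},
\begin{align}
\int_0^{\pi/2}z\sin r\,dr\le(\ell-1)\delta. \label{eq:z-sin}
\end{align}

Put $b=\sqrt{\ell-1}$ and $\zeta(r)=\max\{0,\,1-\tan r/(2b)\}$. The function $\zeta$ is Lipschitz and nonincreasing, and it vanishes near $\pi/2$. It satisfies
\begin{align*}
\zeta\tan r\le\frac b2,\qquad1-\zeta\le\frac{\tan r}{2b}.
\end{align*}
Since $q\le0$ and $q(0)=0$, we have $\int\zeta q'\,dr=-\int\zeta'q\,dr\le0$. By \eqref{eq:edge},
\begin{align*}
\int_0^{\pi/2}\zeta z\cos r\,dr\le\int_0^{\pi/2}(\zeta\tan r)\,w\cos r\,dr\le\frac b2\,\delta.
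\end{align*}
By \eqref{eq:z-sin},
\begin{align*}
\int_0^{\pi/2}(1-\zeta)z\cos r\,dr\le\frac1{2b}\int_0^{\pi/2}z\sin r\,dr\le\frac b2\,\delta.
\end{align*}
Adding the two estimates proves the lemma.
\end{proof}

\begin{lemma}\label{lem:equator}
$\F(\Sigma)\le2(\ell-1)s_\ell=\F(\Sph^\ell)$.
\end{lemma}

\begin{proof}
Since $\ddot\mu_i=-\mu_i$,
\begin{align*}
Y&:=\tfrac12(\ddot U+\ell U)=\int_{\Sigma_r}\sum_{j<k}\dot\mu_j\dot\mu_k\prod_{l\ne j,k}\mu_l\,dA,\\
Z&:=\tfrac12\bigl(\ddot W+(\ell-1)W\bigr)=\int_{\Sigma_r}\sum_ia_{0i}\sum_{\substack{j<k\\j,k\ne i}}\dot\mu_j\dot\mu_k\prod_{l\ne i,j,k}\mu_l\,dA.
\end{align*}
Differentiating \eqref{eq:U} twice in $\alpha$ gives
\begin{align*}
\partial_rY=-\cos(\alpha-r)\,\dot W-\sin(\alpha-r)\,Z.
\end{align*}
Now set $\alpha=\pi/2$. Then $Z\ge0$ by Lemma~\ref{lem:signs}, so $\partial_rY\le z\sin r$. Together with \eqref{eq:T-edge} and \eqref{eq:U}, this shows that
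\begin{align*}
\partial_r\bigl(T+Y+(\ell-1)U\bigr)(r,\tfrac\pi2)\le0.
\end{align*}
By \eqref{eq:initial}, both $T$ and $Y$ tend to zero as $r\downarrow0$, and $U$ tends to $s_\ell$. At $r=\pi/2$, the Gauss equation gives
\begin{align*}
T+Y=\int_\Sigma\sum_{i<j}(a_{ij}+\kappa_i\kappa_j)\,dA=\frac12\int_\Sigma\bigl(\Sc_\Sigma-\ell(\ell-1)\bigr)\,dA.
\end{align*}
So the monotone quantity starts at $(\ell-1)s_\ell$ and, by \eqref{eq:F-excess}, ends at $\frac12\F(\Sigma)$.
\end{proof}

\section{The sharp compact bound and rigidity}

The following reduction is Gromov's argument from \cite{Eschenburg}.

\begin{lemma}\label{lem:cover}
Let $(N^m,h)$ be closed, with $m\ge3$ and $K_h\ge1$. If the conjugate radius at $p$ exceeds $\pi/2$, then so does the injectivity radius of the universal cover at a lift of $p$.
\end{lemma}

\begin{proof}
Choose $a\in(\pi/2,\pi)$ smaller than the conjugate radius, and let $B\subset T_pN$ be the closed ball of radius $a$. Then $\exp_p|_B$ is an immersion. By Riccati comparison, its boundary has outward shape operator at most $\cot a<0$. So the mean curvature vector points out of $B$.

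Theorem~\ref{ext:Eschenburg} gives an immersed disk $D$ with the same boundary, lying on the opposite side. The resulting map $B\cup_{\partial B}D\to N$ is a local homeomorphism of closed manifolds, and hence a covering. Its domain is simply connected. With the lifted metric, the exponential map at the center of $B$ embeds $B$. The injectivity radius there is at least $a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
Passing to the universal cover multiplies the volume and the scalar-curvature integral by $d_N$. By Lemma~\ref{lem:cover}, we may assume that $d_N=1$ and that Sections~\ref{sec:Chern} and~\ref{sec:hemisphere} apply.

Put $N_-=\{\rho\ge\pi/2\}$. Its boundary is the connected hypersurface $\Sigma$, so $N_-$ is connected. Its outward shape operator is $-S$, and $-S\ge0$ because $\kappa_i\le\cot(\pi/2)=0$. Theorem~\ref{thm:boundary} and Lemma~\ref{lem:equator} give
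\begin{align*}
\F(N_-)\le\F(\Sph^m_+)=\ell s_m.
\end{align*}
The boundary terms of $N_+$ and $N_-$ cancel. By Lemmas~\ref{lem:triangle} and~\ref{lem:flux},
\begin{align*}
\F(N)=\F(N_+)+\F(N_-)\le2\ell s_m+2\sqrt{\ell-1}\,\delta.
\end{align*}
In view of \eqref{eq:F-excess}, this is
\begin{align}
\int_N\bigl(\Sc_h-m(m-1)\bigr)\,dV_h\le2\ell\bigl(s_m-\Vol_h(N)\bigr)+2\sqrt{\ell-1}\,\delta. \label{eq:with-delta}
\end{align}

Bishop--Gromov comparison gives $\Vol(N_+)\le I_\ell s_\ell$ and $\Vol(N_-)\le I_\ell\Area(\Sigma)$. Hence
\begin{align*}
I_\ell\,\delta\le s_m-\Vol_h(N).
\end{align*}
By \eqref{eq:Wallis}, $I_\ell^2\ge\pi/(2(\ell+1))$, and so
\begin{align*}
\frac{\ell-1}{\ell^2I_\ell^2}\le\frac{2(\ell^2-1)}{\pi\ell^2}<\frac2\pi.
\end{align*}
Substituting these two estimates in \eqref{eq:with-delta} proves \eqref{eq:deficit}.

Inequality \eqref{eq:deficit} can be rewritten as
\begin{align*}
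\int_N\Sc_h\,dV_h\le m(m-1)s_m-(m-1)(m-2\gamma)\bigl(s_m-\Vol_h(N)\bigr).
\end{align*}
For $m\ge4$ we have $m>2\gamma$, and \eqref{eq:sharp} follows. Equality forces $\Vol_h(N)=s_m$, so $N$ is the unit sphere by the rigidity in Bishop's theorem. Conversely, every space form of curvature one gives equality.

Finally, if $K_h<4$, then Rauch's theorem shows that the conjugate radius exceeds $\pi/2$ at every point.
\end{proof}

\section{Convex boundaries in dimension at most six}

\begin{lemma}\label{lem:realization}
Let $(N^m,h)$ be compact with nonempty convex boundary, $m\ge3$ and $K_h>1$. The interior $M$ of $N$ has $\chi(M)=1$ and carries a complete metric $g$ with $K_g\ge0$ such that
\begin{align*}
\AVR(M^m,g)&=\frac{\Area(\partial N)}{s_{m-1}},\\
L(M,g)&=\frac1{m-2}\int_{\partial N}\bigl(\Sc_{\partial N}-(m-1)(m-2)\bigr)\,dA.
\end{align*}
\end{lemma}

\begin{proof}
Take $u$ from Lemma~\ref{lem:concave}. Every critical point of $u$ is an interior nondegenerate maximum. Since $N$ is connected, Morse theory shows that there is exactly one and that $N$ is a disk. Thus $\chi(M)=1$.

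The cone metric $dr^2+r^2h$ has nonnegative sectional curvature. In it, the function $ru$ has Hessian $-rQ\le0$. By the Gauss equation, the regular level set $\{ru=1\}$ has nonnegative sectional curvature. This level set is a graph over $M$, with metric
\begin{align*}
g=u^{-2}h+u^{-4}du^2.
\end{align*}
The function $r=1/u$ is proper and $1$-Lipschitz for $g$, so $g$ is complete.

Near $\partial N$ write $h=a^2du^2+k_u$, where the function $a$ and the metrics $k_u$ on $\partial N$ are smooth up to $u=0$. Then
\begin{align*}
g=(1+a^2r^{-2})\,dr^2+r^2k_{1/r}.
\end{align*}
After rescaling, the annuli of this end converge smoothly to those of the cone $dr^2+r^2k_0$. Consequently, uniformly as $r\to\infty$,
\begin{align*}
\frac{d_g(p,\cdot)}r\to1,\qquad\frac{dV_g}{r^{m-1}\,dr\,dA}\to1,\qquad r^2\Sc_g\to\Sc_{\partial N}-(m-1)(m-2).
\end{align*}
Integration in $r$ gives both formulas.
\end{proof}

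\begin{proof}[Proof of Theorem~\ref{thm:six}]
Suppose first that $\partial N$ is nonempty and convex. If $K_h>1$, apply Theorem~\ref{ext:Xu} to the manifold in Lemma~\ref{lem:realization}. This gives
\begin{align*}
\int_{\partial N}\bigl(\Sc_{\partial N}-(m-1)(m-2)\bigr)\,dA\le2(m-2)\bigl(s_{m-1}-\Area(\partial N)\bigr),
\end{align*}
which is the inequality $\F(\partial N)\le\F(\Sph^{m-1})$. Scaling extends it to $K_h\ge1$. Theorem~\ref{thm:boundary} now gives $\F(N,h)\le(m-1)s_m$.

The boundary is connected and has sectional curvature at least one. Volume comparison along its normal geodesics \cite{HK} and Bishop's theorem give
\begin{align}
\Vol_h(N)\le I_{m-1}\Area(\partial N)\le I_{m-1}s_{m-1}=\tfrac12s_m. \label{eq:HK}
\end{align}
Adding $(m-1)(m-2)\Vol_h(N)$ to $\F(N,h)$ proves \eqref{eq:hemisphere}. Equality there forces equality throughout \eqref{eq:HK}. Then $\partial N$ is a unit sphere, and $h=dt^2+\cos^2t\,g_{\Sph^{m-1}}$ for $0\le t<\pi/2$ in normal coordinates from the boundary. Hence $N$ is the unit hemisphere.

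Now suppose that $N$ is closed, and cut it along a connected closed embedded totally geodesic hypersurface. The result has at most two components, each with totally geodesic boundary. The first part gives $\F(N,h)\le2(m-1)s_m$. By \eqref{eq:F-excess}, this is \eqref{eq:JL} with $C(m)=2(m-1)$. Together with $\Vol_h(N)\le s_m$, it implies \eqref{eq:closed-conjecture}.
\end{proof}

\section{The noncompact bound under quadratic curvature decay}

\begin{proof}[Proof of Theorem~\ref{thm:open}]
Put $v=\AVR(M^n,g)$, $m=n-1\ge3$ and $\rho=d_g(p,\cdot)$. If $v=0$, then $\Vol B_p(r)=o(r^n)$, and \eqref{eq:decay} gives
\begin{align*}
\int_{B_p(r)}\Sc_g\,dV_g\le C\int_{B_p(r)}(1+\rho)^{-2}\,dV_g=o(r^{n-2}).
\end{align*}
So $L(M,g)=0$. From now on assume $v>0$.

\emph{Step 1: almost umbilic hypersurfaces.}
Let $g_i=r_i^{-2}g$ and the limit cone be given by Theorem~\ref{ext:cone}. Denote the cone metric by $g_\infty$ and the distance from the vertex by $r$. Polar integration shows that $\Delta(r^2/2)=n$ weakly. By elliptic regularity, $r$ is $C^2$ away from the vertex. The law of cosines on the cone then gives $\Hess(r^2/2)=g_\infty$.

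Use the convergence to regard $g_i$ as a metric on $\{1/2\le r\le3\}$. Choose smooth functions $f_i\to r$ in $C^2$ on this set. For large $i$ and $1\le t\le2$, the level $\Sigma_{i,t}=\{f_i=t\}$ is a smooth closed connected hypersurface. The Christoffel symbols of $g_i$ converge uniformly. Therefore, with respect to $g_i$ and uniformly in $t$,
\begin{align}
|\nabla f_i|\to1,\qquad tS\to\Id,\qquad\Area(\Sigma_{i,t})\to t^ms_mv. \label{eq:umbilic}
\end{align}

\emph{Step 2: the intrinsic estimate.}
By \eqref{eq:decay}, \eqref{eq:umbilic} and the Gauss equation, there are $\Lambda<3$ and $\varepsilon_i\to0$ such that
\begin{align*}
1-\varepsilon_i\le t^2K_{\Sigma_{i,t}}\le1+\Lambda+\varepsilon_i.
\end{align*}
Multiply the induced metric by $(1-\varepsilon_i)t^{-2}$. For large $i$ its sectional curvatures then lie in $[1,4)$, so \eqref{eq:deficit} applies. Scaling back,
\begin{align}
\int_{\Sigma_{i,t}}\Sc_{\Sigma_{i,t}}\,dA\le(m-1)s_m\bigl(mv+2\gamma(1-v)\bigr)t^{m-2}+o(1), \label{eq:level-bound}
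\end{align}
uniformly for $1\le t\le2$.

\emph{Step 3: the ambient integral.}
Let $\nu=\nabla f_i/|\nabla f_i|$ and $\mathcal A_i=\{1\le f_i\le2\}$, and write $\Sc_\Sigma$ for the scalar curvature of the levels. The Gauss equation and the standard divergence identity for a unit normal field read
\begin{gather*}
\Sc_{g_i}=\Sc_\Sigma-2\sigma_2(S)+2\Ric(\nu,\nu),\\
\diver(H\nu-\nabla_\nu\nu)=2\sigma_2(S)-\Ric(\nu,\nu).
\end{gather*}
Hence
\begin{align*}
\int_{\mathcal A_i}\Sc_{g_i}\,dV={}&\int_{\mathcal A_i}\Sc_\Sigma\,dV+2\int_{\mathcal A_i}\sigma_2(S)\,dV\\
&-2\Bigl(\int_{\Sigma_{i,2}}H\,dA-\int_{\Sigma_{i,1}}H\,dA\Bigr).
\end{align*}
Put $c=2^{n-2}-1=(m-1)\int_1^2t^{m-2}\,dt$. Since $\Sc_\Sigma\ge0$, the coarea formula, \eqref{eq:umbilic} and \eqref{eq:level-bound} bound the upper limit of the first term on the right by $cs_m(mv+2\gamma(1-v))$. By \eqref{eq:umbilic}, the second term tends to $cs_mmv$, and the last line tends to $-2cs_mmv$.

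The limit $L(M,g)$ exists by Theorem~\ref{ext:Xu}. Moreover $f_i-\rho/r_i\to0$ uniformly and $\Sc_g\ge0$. So the left side tends to $cL(M,g)$. We conclude that
\begin{align*}
L(M,g)\le2\gamma s_{n-1}(1-v)=4\pi\gamma\,\omega_{n-2}(1-v).
\end{align*}
Since $\gamma<2$, inequality \eqref{eq:open-conjecture} follows and is strict unless $v=1$. If $v=1$, then $M$ is Euclidean by Bishop--Gromov rigidity.
\end{proof}

\begin{remark}
The conjugate-radius hypothesis is used twice. It keeps the cut locus out of $N_+$, so that Stokes' theorem applies there. It also gives $\mu_i>0$, which fixes the sign of the quadratic curvature term in Lemma~\ref{lem:evolution} and the signs used in Section~\ref{sec:hemisphere}. We do not know how to remove it, and \eqref{eq:closed-conjecture} and \eqref{eq:open-conjecture} remain unproved in general. The excess $\gamma-1$ comes entirely from Lemma~\ref{lem:flux}. We do not know whether $\gamma$ can be replaced by one in Theorems~\ref{thm:closed} and~\ref{thm:open}.
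\end{remark}

\end{document}
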